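\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand{\bbf}{\mathbb F}
\newcommand{\sss}[1]{\mathfrak S_{#1}}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ps}[3]{\psi^{#1}_{#2\to#3}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Irreducible Specht summands of $S^{(a,3,1^b)}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dodge and Fayers determined the irreducible Specht modules which are direct summands of $S^{(a,3,1^b)}$ in characteristic $2$, for even $a$ and $b$. We give a short proof of their theorem. We realise $S^{(a,3,1^b)}$ as a block component of a module induced from $S^{(a,2)}$, and this reduces the problem to two linear equations in three unknowns.
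\end{abstract}

\section{Introduction}

Let $\bbf$ be a field and $\sss n$ the symmetric group of degree $n$. Each partition $\la$ of $n$ labels a \emph{Specht module} $S^\la$ for $\bbf\sss n$. These modules are indecomposable unless $\bbf$ has characteristic $2$, and in that characteristic it is an open problem to say which of them decompose. Murphy \cite{gm} solved the problem for hook partitions. The first examples beyond hooks and their conjugates were found by Dodge and Fayers \cite{df}, who took $\la=(a,3,1^b)$ with $a,b$ even and classified the irreducible Specht modules $S^\mu$ which are summands of $S^\la$. Their proof treats two families of partitions $\mu$. For each family it determines the homomorphisms in both directions between $S^\la$ and $S^\mu$, uses straightening rules for tableaux to show that they are non-zero, and then composes them.

The closest later work is that of Donkin and Geranios \cite{dg}. Using polynomial representations of general linear groups, they recognise hook Specht modules, among others, as block components of permutation modules, and so write them as direct sums of Young modules. In \cite[\S7.2]{dg} they go on to decompose certain Specht modules $S^{(a,3,1^b)}$, including some which do not appear in the list in \cite{df}. More recently, Hemmer \cite{h} has shown that only hook Specht modules can have a trivial summand.

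Here we give a short proof of the full theorem of Dodge and Fayers. From \cite{df} we keep the strategy of looking for homomorphisms $S^\mu\to S^\la\to S^\mu$ with non-zero composite, and from \cite{dg} we take the idea of viewing a Specht module as a block component of an induced module. Our point is that one should induce from $S^{(a,2)}$. The partition $(a,2)$ is $2$-regular, so a theorem of James controls all the homomorphisms out of the induced module. Moreover, this module is cut out of the three-row permutation module $M^{(a,b+1,2)}$ by just two equations, so the homomorphisms into it are easy to find. No tableau has to be straightened, and no result of \cite{df} or \cite{dg} is used.

Section \ref{backsec} lists the standard results we need, and Section \ref{resultsec} states the theorem and its corollary. In Section \ref{homsec} we reduce the theorem to the evaluation of a single homomorphism, which we carry out in Sections \ref{uvsec} and \ref{uv2sec}. Section \ref{whichdec} contains a direct proof of the corollary, and Section \ref{concsec} some closing comments.

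\section{Background results}\label{backsec}

From now on $\bbf$ has characteristic $2$. We follow James's book \cite{j} for permutation modules $M^\mu$, Specht modules and tableaux, and we write $\mu'$ for the conjugate of $\mu$. We set $\binom mr=0$ unless $0\le r\le m$. By Lucas's theorem, if $m,r\ge0$ then $\binom mr$ is odd precisely when each binary digit of $r$ is at most the corresponding digit of $m$.

\subsection{Irreducible Specht modules}

For $m\ge0$, let $l(m)$ be the least non-negative integer with $m<2^{l(m)}$.

\begin{thm}[{\cite[Main Theorem]{jm}}]\label{irr}
If $S^\mu$ is irreducible and $\mu\neq(2,2)$, then $\mu$ or $\mu'$ is $2$-regular. If $\mu$ is $2$-regular, then $S^\mu$ is irreducible if and only if
\[
\mu_i-\mu_{i+1}\equiv-1\pmod{2^{l(\mu_{i+1}-\mu_{i+2})}}\qquad\text{for all }i\ge1.
\]
\end{thm}

The module $S^{\mu'}$ is dual to $S^\mu$, and irreducible modules are self-dual \cite[Theorems 8.15 and 11.5]{j}. So $S^\mu\cong S^{\mu'}$ whenever $S^\mu$ is irreducible.

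Give $M^\mu$ the invariant bilinear form for which the tabloids are orthonormal. If $\mu$ is $2$-regular, this form is non-zero on $S^\mu$ \cite[Theorem 11.1]{j}. If $S^\mu$ is also irreducible, the form is therefore non-degenerate on $S^\mu$, and
\begin{equation}\label{split}
M^\mu=S^\mu\oplus(S^\mu)^\perp.
\end{equation}

\subsection{Induction and blocks}

We need the following case of the characteristic-free Littlewood--Richardson rule of James and Peel.

\begin{thm}[\cite{jp}]\label{pieri}
Let $\nu$ be a partition of $m$. Then $\Ind_{\sss m\times\sss r}^{\sss{m+r}}\bigl(S^\nu\boxtimes S^{(1^r)}\bigr)$ has a filtration whose factors are the modules $S^\xi$, each occurring once, where $\xi$ ranges over the partitions obtained from $\nu$ by adding $r$ nodes in distinct rows.
\end{thm}

Two Specht modules for $\sss n$ lie in the same block if and only if their partitions have the same $2$-core \cite[Theorem 21.11]{j}. To recognise $2$-cores, let $\epsilon(\nu)$ be the sum of $(-1)^i$ over those $i$ for which $\nu_i$ is odd. Removing a domino does not change $\epsilon$, and the $2$-cores $\varnothing,(1),(2,1),(3,2,1),\dots$ have the distinct values $0,-1,1,-2,\dots$. So two partitions of $n$ lie in the same block exactly when they have the same value of $\epsilon$.

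\subsection{Tableau homomorphisms}

Let $T$ be a $\mu$-tableau of type $\beta$, where $\beta$ is a composition. The homomorphism $\Theta_T:M^\mu\to M^\beta$ sends a tabloid to the sum of all tabloids obtained by moving, for all $i$ and $j$ simultaneously, as many entries from row $i$ to row $j$ as there are $j$s in row $i$ of $T$.

\begin{thm}[{\cite[Theorem 13.13]{j}}]\label{semi}
If $\mu$ is $2$-regular, then $\Hom(S^\mu,M^\beta)$ is spanned by the restrictions of the $\Theta_T$ with $T$ semistandard. In particular, every homomorphism $S^\mu\to M^\beta$ extends to $M^\mu$.
\end{thm}

We write a tabloid with at most three rows as a word in non-commuting letters $x,y,z$: the $i$th letter is $x$, $y$ or $z$ according as $i$ lies in row $1$, $2$ or $3$. Thus $M^{(i,j,k)}$ is spanned by the words of \emph{type} $(i,j,k)$, meaning those with $i$ letters $x$, $j$ letters $y$ and $k$ letters $z$, and the symmetric group permutes places.

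For distinct letters $g,h$, let $\ps rgh$ send a word to the sum of all words obtained by changing $r$ of its letters $g$ to $h$; this is zero if $r<0$. Equivalently, $\ps rgh$ makes the substitution $g\mapsto g+th$ and takes the coefficient of $t^r$. This map is a homomorphism, and its adjoint is $\ps rhg$. James's Kernel Intersection Theorem \cite[Corollary 17.18]{j} gives the following.

\begin{thm}\label{kit}
For $a\ge2$, identify $M^{(a,2)}$ with the span of the words of type $(a,0,2)$. Then $S^{(a,2)}=\ker\ps1zx\cap\ker\ps2zx$.
\end{thm}

\section{The main results}\label{resultsec}

For the rest of the paper, $a\ge4$ and $b\ge2$ are even integers, $\la=(a,3,1^b)$ and $n=a+b+3$. The two results we prove are \cite[Theorem 3.1 and Corollary 3.2]{df}.

\begin{thm}\label{main}
Let $\mu$ be a partition of $n$ for which $S^\mu$ is irreducible. Then $S^\mu$ is isomorphic to a direct summand of $S^\la$ if and only if one of $\mu,\mu'$ has one of the following forms:
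\begin{enumerate}
\item $(u,v)$, with $v\equiv3\pmod4$ and $\binom{u-v}{a-v}$ odd;
\item $(u,v,2)$, with $\binom{u-v}{a-v}$ odd.
\end{enumerate}
\end{thm}

\begin{cory}\label{maincor}
Some irreducible Specht module is isomorphic to a direct summand of $S^\la$ if and only if at least one of the following holds:
\begin{enumerate}
\item $a+b\equiv0$ or $2\pmod8$, with $a\ge6$ and $b\ge4$;
\item $a+b\equiv2\pmod4$, with $\binom{a+b-3}{a-3}$ odd;
\item $a+b\equiv0\pmod4$, with $\binom{a+b-9}{a-5}$ odd.
\end{enumerate}
\end{cory}

Theorem \ref{main} is unaffected by conjugating $\mu$, and $n$ is odd, so by Theorem \ref{irr} we may assume that $\mu$ is $2$-regular. Since $n\ge9$, the partition $\mu'$ then has at least four rows, so conditions (1) and (2) concern $\mu$ itself.

\section{Homomorphisms from $S^\la$ to $S^\mu$}\label{homsec}

\subsection{An induced module}

Define
\[
M=M^{(a,b+1,2)},\qquad K=\left\{m\in M\ \middle|\ \ps1zxm=\ps2zxm=0\right\}.
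\]
The words in $M$ having their letters $y$ in a given set of places span a copy of $M^{(a,2)}$, and the maps $\ps rzx$ leave these places alone. So by Theorem \ref{kit}, the inclusion $K\subseteq M$ is obtained by inducing the inclusion
\[
S^{(a,2)}\boxtimes\bbf\subseteq M^{(a,2)}\boxtimes\bbf
\]
from $\sss{a+2}\times\sss{b+1}$ to $\sss n$.

\begin{propn}\label{block}
The component of $K$ in the block containing $S^\la$ is isomorphic to $S^\la$.
\end{propn}

\begin{proof}
In characteristic $2$ the module $S^{(1^{b+1})}$ is trivial. So by Theorem \ref{pieri}, $K$ is filtered by the Specht modules labelled by
\[
(a,3,1^b),\qquad(a,2,1^{b+1}),\qquad(a+1,2,1^b),\qquad(a+1,3,1^{b-1}).
\]
The first of these has $\epsilon=1$, and the other three have $\epsilon=-1$.
\end{proof}

Suppose $\mu$ is $2$-regular and $S^\mu$ is a summand of $S^\la$. Then $S^\mu$ embeds in $M$, so by Theorem \ref{semi} there is a semistandard $\mu$-tableau of type $(a,b+1,2)$. Hence $\mu=(u,v,w)$ with $u\ge a$ and $0\le w\le2$. Furthermore $\epsilon(\mu)=1$, which says that $v$ is odd and $u,w$ are even.

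Either condition of Theorem \ref{main} also forces $\mu$ to have this form, when $\mu$ is $2$-regular and $S^\mu$ is irreducible. Indeed, the binomial coefficient vanishes unless $u\ge a$; the part $v$ is odd (by Theorem \ref{irr}, in case (2)); and then $u$ is even because $n$ is odd. So we may work in the following setting.

\medskip
\noindent\fbox{\parbox{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{%
\textbf{Standing assumptions, until the end of Section \ref{uv2sec}.}
The partition $\mu=(u,v,w)$ of $n$ is $2$-regular and $S^\mu$ is irreducible, with $u\ge a$ even, $v$ odd and $w\in\{0,2\}$. We put
\[
d=u-v,\qquad k=u-a,\qquad\text{so that $k$ is even and}\quad\binom dk=\binom{u-v}{a-v}.
\]}}
\medskip

Since $\epsilon(\mu)=1$, Proposition \ref{block} shows that $S^\mu$ is a summand of $S^\la$ if and only if it is a summand of $K$.

\subsection{A criterion for splitting}

A semistandard $\mu$-tableau of type $(a,b+1,2)$ has all its $1$s in the first row and only $3$s in the third. So it is determined by the number $i$ of $3$s in its first row. The corresponding homomorphism $M^\mu\to M$ changes $k-i$ of the letters $x$ to $y$, another $i$ of the letters $x$ to $z$, and $2-w-i$ of the original letters $y$ to $z$. In other words, it is
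\[
\Theta_i=\ps ixz\circ\ps{k-i}xy\circ\ps{2-w-i}yz.
\]
We use this formula to define $\Theta_i$ for all $0\le i\le2-w$. By Theorem \ref{semi}, the restrictions of these maps span $\Hom(S^\mu,M)$.

Let $\pi:M^\mu\to S^\mu$ be the projection given by \eqref{split}; it is adjoint to the inclusion of $S^\mu$ in $M^\mu$. Define
\[
\delta=\pi\circ\ps kyx\circ\ps{2-w}zy:M\longrightarrow S^\mu.
\]

\begin{propn}\label{crit}
Every homomorphism $K\to S^\mu$ is a scalar multiple of $\delta|_K$. Hence $S^\mu$ is a summand of $S^\la$ if and only if $\delta\circ\gamma\neq0$ for some homomorphism $\gamma:S^\mu\to K$.
\end{propn}

\begin{proof}
First we show that every homomorphism $K\to M^\mu$ extends to $M$. Let $N$ be the space of $\sss{b+1}$-fixed points in $M^\mu$, regarded as an $\bbf\sss{a+2}$-module. By Frobenius reciprocity, we must show that every homomorphism $S^{(a,2)}\to N$ extends to $M^{(a,2)}$. Now $N$ has a basis consisting of the $\sss{b+1}$-orbit sums of words, and an orbit is determined by the letters in the $a+2$ places permuted by $\sss{a+2}$. So $N$ is a direct sum of modules $M^\beta$. Since $(a,2)$ is $2$-regular, Theorem \ref{semi} provides the extension.

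Composing with $\pi$, we deduce that every homomorphism $K\to S^\mu$ extends to a homomorphism $M\to S^\mu$. The latter is the adjoint of a homomorphism $S^\mu\to M$, so it is a linear combination of the maps $\pi\circ\Theta_i^*$, where
\[
\Theta_i^*=\ps{2-w-i}zy\circ\ps{k-i}yx\circ\ps izx.
\]
For $i>0$ this map vanishes on $K$, by the definition of $K$. So every homomorphism $K\to S^\mu$ is a multiple of the restriction of $\pi\circ\Theta_0^*$.

Next, we have
\[
\sum_i\Theta_i=\ps{2-w}yz\circ\ps kxy.
\]
This is trivial if $w=2$. If $w=0$, each side sends a word to the sum of all words of type $(a,b+1,2)$ whose letters $x$ occupy places which held an $x$ before. Taking adjoints gives $\delta=\sum_i\pi\circ\Theta_i^*$, which agrees with $\pi\circ\Theta_0^*$ on $K$. This proves the first statement. The second follows, because a non-zero endomorphism of $S^\mu$ is invertible.
\end{proof}

To evaluate $\delta\circ\gamma$ we use an explicit generator of $S^\mu$. Write $[g,h]=gh+hg$, and let $\omega$ be the sum of the six words of type $(1,1,1)$. The polytabloid of the $\mu$-tableau with $1,\dots,n$ entered down successive columns is
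\[
e=\omega^w[x,y]^{v-w}x^d.
\]
Let $f$ be the sum of all words of length $d$ in $x$ and $y$ having exactly $k$ letters $y$ (so $f=0$ if $k>d$), and put
\[
\bar e=\omega^w[x,y]^{v-w}f.
\]
Both $\omega$ and $[x,y]$ are alternating, so they are fixed by each of the substitutions $x\mapsto x+ty$ and $y\mapsto y+tx$. Therefore
\begin{equation}\label{updown}
\ps kxy\,e=\bar e,\qquad\ps kyx\,\bar e=\binom dke.
\end{equation}

\section{Irreducible summands of the form $S^{(u,v)}$}\label{uvsec}

In this section $w=0$. Every homomorphism $S^\mu\to M$ is the restriction of
\[
\gamma=c_0\Theta_0+c_1\Theta_1+c_2\Theta_2
\]
for some $c_0,c_1,c_2\in\bbf$.

\begin{propn}\label{calc}
With $\gamma$ as above, the following hold.
\begin{enumerate}
\item $\delta\gamma(e)=\binom dk\left(\binom v2c_0+\binom k2c_2\right)e$.
\item Suppose $v\le a$. If
\begin{equation}\label{eqs}
c_1=c_2\qquad\text{and}\qquad\binom v2c_0=\binom a2c_2,
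\end{equation}
then $\gamma(S^\mu)\subseteq K$. The converse is true if $k>0$.
\end{enumerate}
\end{propn}

\begin{proof}
Let $s,t$ be indeterminates. The substitution $x\mapsto x+y+tz$, $y\mapsto y+sz$ sends $e$ to
\[
\bigl([x,y]+s[x,z]+(s+t)[y,z]\bigr)^v\,(x+y+tz)^d,
\]
and by the description of $\Theta_i$, the part of this of type $(a,b+1,2)$ is $s^2\Theta_0(e)+st\,\Theta_1(e)+t^2\Theta_2(e)$. So $\gamma(e)$ is obtained from this part by replacing $s^2,st,t^2$ with $c_0,c_1,c_2$.

By a \emph{product} we mean a product of $v$ factors from $\{[x,y],[x,z],[y,z]\}$ followed by $d$ factors from $\{x,y,z\}$. Distinct products involve disjoint sets of words, so the products are linearly independent. A product of type $(a,b+1,2)$ has two factors involving $z$, and these determine its coefficient in $\gamma(e)$:
\[
\begin{array}{c|ccc}
&[x,z]&[y,z]&z\\\hline
{[x,z]}&c_0&c_0+c_1&c_1\\
{[y,z]}&c_0+c_1&c_0+c_2&c_1+c_2\\
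z&c_1&c_1+c_2&c_2
\end{array}
\]

(1) The substitution $z\mapsto z+ty$ fixes $[y,z]$ and sends $[x,z]$ to $[x,z]+t[x,y]$. So the coefficient of a given product in $\ps2zy\gamma(e)$ is found by changing two of its factors, using $[x,y]\to[x,z]$ and $y\to z$, in all possible ways, and adding the corresponding entries of the table. A product of type $(a,b+3,0)$ has $v$ factors $[x,y]$ and $k$ factors $y$, so its coefficient is
\[
\binom v2c_0+vk\,c_1+\binom k2c_2.
\]
The sum of these products is $\bar e$, and $k$ is even. So (1) follows from \eqref{updown}.

(2) We find the coefficients in $\ps rzx\gamma(e)$ in the same way, this time changing $r$ factors using $[x,y]\to[y,z]$ and $x\to z$. Put $m=a+2-v$, and note that $v$ and $m$ are odd.

A product of type $(a+1,b+1,1)$ has one factor involving $z$. Its coefficient in $\ps1zx\gamma(e)$ is as follows.
\[
\begin{array}{c|c|c|l}
\text{factor involving $z$}&\text{factors }[x,y]&\text{factors }x&\text{coefficient}\\\hline
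{[x,z]}&v-1&m-1&(v-1)(c_0+c_1)+(m-1)c_1=0\\
{[y,z]}&v-1&m&(v-1)(c_0+c_2)+m(c_1+c_2)=c_1+c_2\\
z&v&m-1&v(c_1+c_2)+(m-1)c_2=c_1+c_2
\end{array}
\]
A product of type $(a+2,b+1,0)$ has $v$ factors $[x,y]$ and $m$ factors $x$. Its coefficient in $\ps2zx\gamma(e)$ is
\[
\binom v2(c_0+c_2)+vm(c_1+c_2)+\binom m2c_2=\binom v2c_0+c_1+\binom{a+2}2c_2.
\]
When $c_1=c_2$ this equals $\binom v2c_0+\binom a2c_2$. So \eqref{eqs} implies that $\gamma(e)\in K$, and hence that $\gamma(S^\mu)\subseteq K$.

If $k>0$ then $k\ge2$, so the products $[x,y]^vx^{m-1}y^{k-2}z$ and $[x,y]^vx^my^{k-2}$ exist. If $\gamma(e)\in K$, then their coefficients above must vanish, and this gives \eqref{eqs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} when $w=0$]
We apply Propositions \ref{crit} and \ref{calc}. If $\binom dk$ is even, then $\delta\gamma(e)=0$ for every $\gamma$, so $S^\mu$ is not a summand. Assume that $\binom dk$ is odd; in particular, $v\le a$.

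Suppose $v\equiv3\pmod4$. Theorem \ref{irr} gives $d\equiv3\pmod4$, so $a+k=u\equiv2\pmod4$. As $a$ and $k$ are even, exactly one of $\binom a2$ and $\binom k2$ is odd. Take $c_0=\binom a2$ and $c_1=c_2=1$. Then \eqref{eqs} holds and $\delta\gamma(e)=e$, so $S^\mu$ is a summand.

Suppose $v\equiv1\pmod4$, and that $\gamma(S^\mu)\subseteq K$ with $\delta\gamma(e)\neq0$. Since $\binom v2$ is even, we have $\binom k2c_2\neq0$, so that $c_2\neq0$ and $k\equiv2\pmod4$. Now \eqref{eqs} applies, and gives $a\equiv0\pmod4$. But then $d=a+k-v\equiv1\pmod4$, so $\binom dk$ is even by Lucas's theorem. This contradiction shows that $S^\mu$ is not a summand.
\end{proof}

\begin{eg}
Let $\la=(4,3,1^2)$ and $\mu=(6,3)$, so that $d=3$ and $k=2$. The proof produces $\gamma=\Theta_1+\Theta_2$, with $\delta\gamma(e)=\binom32\binom22e=e$. So $S^{(6,3)}$ is a summand of $S^{(4,3,1^2)}$; this is the smallest example in \cite{df}.
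\end{eg}

\section{Irreducible summands of the form $S^{(u,v,2)}$}\label{uv2sec}

In the remaining case there are no equations to solve.

\begin{proof}[Proof of Theorem \ref{main} when $w=2$]
The space $\Hom(S^\mu,M)$ is spanned by the restriction of $\Theta_0=\ps kxy$, which sends $e$ to $\bar e=\omega^2[x,y]^{v-2}f$. The substitution $z\mapsto z+tx$ fixes $\omega$, $[x,y]$ and $f$, so $\bar e\in K$. By \eqref{updown} we have $\delta(\bar e)=\binom dke$. So by Proposition \ref{crit}, $S^\mu$ is a summand of $S^\la$ if and only if $\binom dk$ is odd.
\end{proof}

\section{Decomposability of Specht modules}\label{whichdec}

We now deduce Corollary \ref{maincor}. The two families of summands can be handled together, using the parameter $q=v-w$.

\begin{proof}[Proof of Corollary \ref{maincor}]
For $w\in\{0,2\}$ put $A=a-w$ and $B=b+3-2w$. Write $\mu=(d+q+w,q+w,w)$, so that $d=A+B-2q$. By Theorems \ref{irr} and \ref{main}, $S^\la$ has an irreducible Specht module as a summand if and only if there are $w\in\{0,2\}$ and a positive integer $q$ such that
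\begin{equation}\label{arith}
q\equiv3\pmod4,\qquad d\equiv-1\pmod{2^{l(q)}},\qquad\binom d{A-q}\text{ is odd}.
\end{equation}

For $q=3$, this is condition (2) of the corollary when $w=0$, and condition (3) when $w=2$. Suppose \eqref{arith} holds with $q\ge7$. Then $d\equiv7\pmod8$, so $A+B\equiv5\pmod8$; that is, $a+b\equiv2+3w\pmod8$. The binomial coefficient is non-zero, so $A,B\ge q\ge7$. Hence condition (1) holds.

Conversely, suppose condition (1) holds. Choose $w$ so that $A+B\equiv5\pmod8$, and note that $A,B\ge3$. Let $h=\frac12(A+B+1)$, so that $h\equiv3\pmod4$. For $j\ge2$, let $q_j$ be the integer with
\[
2^{j-1}\le q_j<2^j,\qquad q_j\equiv h\pmod{2^{j-1}}.
\]
Then $q_2=3$, each $q_j$ is congruent to $3$ modulo $4$, and $q_{j+1}-q_j$ is $2^{j-1}$ or $2^j$. Take $j$ maximal such that $q_j\le\min\{A,B\}$, and let $q=q_j$. Then $l(q)=j$, and $d=2(h-q)-1$ is positive and congruent to $-1$ modulo $2^j$. The number $r=\min\{A,B\}-q$ satisfies $0\le r<2^j$ by the choice of $j$. Since $d=(A-q)+(B-q)$, we have $\binom d{A-q}=\binom dr$, which is odd by Lucas's theorem. So \eqref{arith} holds.
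\end{proof}

\section{Concluding remarks}\label{concsec}

Proposition \ref{crit} shows that $\Hom(S^\la,S^\mu)$ has dimension at most $1$. So each summand in Theorem \ref{main} occurs exactly once, and the same formula $\delta$ provides the projection onto it in every case.

Our calculation has a familiar interpretation in terms of $\mathrm{GL}_3$, for which we refer to \cite{gr}. The maps $\ps rgh$ are the divided powers of the root vectors acting on tensor space, and $\Hom(S^\mu,M)$ is a weight space of the Weyl module with highest weight $\mu$. Proposition \ref{crit} asks whether this weight space contains a vector which is singular for one root subgroup and lies outside the radical of the contravariant form. The proof is short because this weight space has dimension at most $3$, however large $a$ and $b$ may be.

\end{document}
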